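\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pq}{\mathbb{P}_p}
\newcommand{\Eq}{\mathbb{E}_p}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Stable limit laws for the maximal displacement of a branching-coalescing random walk\\ in a time-inhomogeneous random environment}
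\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an i.i.d.\ time-dependent environment, the maximum of a branching random walk has Gaussian fluctuations. We show that this can fail once individuals compete for space. We study the nearest-neighbor walk in which individuals born on the same site merge, that is, oriented percolation with i.i.d.\ random layers, and we find the limit law of its maximal displacement in the whole supercritical phase. The law is governed by an exponent $\kappa>1$, given by an analogue of Kesten's equation. It is Gaussian if $\kappa\ge2$. If $\kappa<2$, the fluctuations have size $n^{1/\kappa+o(1)}$ and converge to a totally skewed $\kappa$-stable law. Both cases occur for uniformly elliptic environments.
\end{abstract}

\section{Introduction}

We study a population on $\Z$ whose reproduction law changes randomly with time, and in which a site holds at most one individual. Let $p=(p_n,n\in\Z)$ be an i.i.d.\ sequence in $(0,1]$, called the environment. The process starts with one individual at the origin. At time $n$, each individual of generation $n-1$ dies and, independently for each of its two neighboring sites, places a child there with probability $p_n$. Children born on the same site merge. We write $\xi_n$ for the set of sites occupied at time $n$, and we study the maximal displacement
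\[
M_n=\max \xi_n .
\]
Equivalently, on the lattice $\{(x,n)\in\Z^2: x+n\text{ even}\}$, the oriented edges from $(x,n-1)$ to $(x\pm1,n)$ are open independently with probability $p_n$, and $\xi_n$ is the set of sites at time $n$ joined to the origin by an open path.

Without merging, this is a branching random walk in random environment, a model introduced by Biggins and Kyprianou \cite{BK}. Huang and Liu \cite{HL} found the speed of its maximum. When every individual has at least one child, Mallein and Mi\l{}o\'s \cite{MM} proved that the maximum equals a random walk determined by the environment, minus a logarithmic correction that they identified. Kriechbaum \cite{Kri} obtained tightness around a centering that depends on the environment, for Gaussian displacements. In these results the environment creates Gaussian fluctuations of order $n^{1/2}$. With merging but in a constant environment, $M_n$ has a positive speed in the supercritical phase \cite{Dur} and satisfies a central limit theorem, due to Kuczek \cite{Kuc}, and to Galves and Presutti \cite{GP} in continuous time.

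Much less is known when both effects are present. For site percolation, Kesten, Sidoravicius and Vares \cite{KSV} proved that survival is possible when unfavorable layers are rare enough. Leproult and Vares \cite{LV} use edge speeds to study critical layers mixed with supercritical ones. In physics this is known as temporal disorder. It is predicted that finite populations have power-law lifetimes \cite{VBLM}, and that the associated exponent equals $1$ at the critical point in dimension one \cite{VH,BVH}. We know of no earlier result on the fluctuations of $M_n$.

This article determines these fluctuations throughout the supercritical phase. Although each of the two effects is Gaussian by itself, together they produce the stable laws that Kesten, Kozlov and Spitzer \cite{KKS} found for random walks in random environment.

\paragraph*{Notation and assumptions.}
We write $\Pq$ for the law of the process given the environment, and $\P$ for the joint law. Let $b$ be the minimum of the support of $p_1$. We assume that $0<b<1$, and that the process is \emph{supercritical}:
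\begin{equation}\label{eq:super}
\text{for some $\beta<1$, survival has positive probability in the environment $\beta p$.}
\end{equation}
Let $T$ be the extinction time. We set
\[
\rho=\P(T=\infty),\qquad Q=\Pq(T=\infty),\qquad m_n=\Eq|\xi_n|,
\]
and
\[
\kappa=\sup\{s\ge0:\E(Q^{-s})<\infty\}\in[0,\infty].
\]
Positive constants $C$ and $c$ may depend on the law of $p_1$ and on parameters already fixed, and their values vary between occurrences.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:super}. Then $\kappa>1$, and there is $v>0$ such that $M_n/n\to v$ a.s.\ on $\{T=\infty\}$. Under $\P(\,\cdot\,|\,T=\infty)$ the following holds.
\begin{enumerate}
\item If $\kappa>2$, then $(M_n-vn)/n^{1/2}$ converges in law to a centered, non-degenerate Gaussian variable.
\item If $\kappa\le2$, there is a sequence $(a_n)$, regularly varying with index $1/\kappa$, such that
\[
\frac{M_n-vn}{a_n}\longrightarrow -Z_\kappa\quad\text{in law},
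\]
where $Z_\kappa$ is a centered, non-degenerate, spectrally positive $\kappa$-stable variable (a Gaussian variable if $\kappa=2$).
\end{enumerate}
\end{theorem}

No arithmetic condition on the environment is needed. We do not identify the slowly varying part of $a_n$. The exponent $\kappa$ can be read from the mean population sizes, and it has a property familiar from random linear recursions \cite{Kes73}.

\begin{theorem}\label{thm:kappa}
Assume \eqref{eq:super}. Then
\begin{equation}\label{eq:formula}
\kappa=\sup\{s\ge0:\ \E(m_n^{-s})\le1\text{ for all }n\ge1\}.
\end{equation}
If $\kappa<\infty$, then $c\,\epsilon^\kappa\le\P(Q<\epsilon)\le C\epsilon^\kappa$ for all $\epsilon\in(0,1)$.
\end{theorem}

\begin{remark}
The mechanism is the following. Around a given time, with probability about $x^{-\kappa}$, a short stretch of the environment divides the density of the population by $x$. Independent particles would make up for this loss in a time of order $\log x$. Here the density is at most one, so the rightmost survivor lies at distance of order $x$ behind the former maximum, and this distance is lost for good.
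\end{remark}

The indices that occur are dense in $(1,2)$.

\begin{proposition}\label{prop:example}
For any $1<s<s'$, there is a law of $p_1$ with $b>0$ that satisfies \eqref{eq:super} and $s\le\kappa\le s'$.
\end{proposition}

The proof of Theorem \ref{thm:main} starts from Kuczek's decomposition of $M_n-vn$ into i.i.d.\ increments. We have to show that their tail is regularly varying. A multiscale argument shows that a large increment is caused by one short stretch of the environment. In that stretch the population consists of small isolated clusters, whose law depends on the whole past, so there is no exact multiplicative structure. We show that the stretch contains long runs of nearly worst layers, which erase this dependence. This step is inspired by Kesten's pattern theorem \cite{Kes63}.

Section \ref{sec:tools} introduces the basic objects, and Section \ref{sec:cross} contains the multiscale estimates. In Section \ref{sec:tail} we prove Theorem \ref{thm:kappa} and the regular variation property. Theorem \ref{thm:main} is proved in Section \ref{sec:max}, and Proposition \ref{prop:example} in the appendix.

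\section{The edge process and the level process}\label{sec:tools}

For a finite set $A$ of sites at time $0$, we write $\xi^A$ for the process started from $A$ and $T^A$ for its extinction time. Let $Q(t,u)$ be the quenched probability that a given site at time $t$ is connected to time $u$. We use the Harris and BK inequalities \cite{Gri99} under the product measure $\Pq$.

Two open paths whose order changes share a site, where one can switch from one path to the other. We call this planarity. Let $r_n$ be the rightmost site at time $n$ connected to $(-\infty,0]\times\{0\}$, and $l_n$ the leftmost one connected to $[0,\infty)\times\{0\}$. Planarity gives (see \cite[Section 3]{Dur})
\begin{equation}\label{eq:planar}
l_n\le r_n=M_n\ \text{ on }\{T>n\},\qquad r_n<l_n\ \text{ on }\{T=n\}.
\end{equation}
Restarting from the full half-line $(-\infty,r_t]$ at a stopping time $t$ gives
\begin{equation}\label{eq:subadd}
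r_{t+n}\le r_t+r^{(t)}_n,
\end{equation}
where, under $\P$, $r^{(t)}$ is a copy of $r$ independent of the past. By the subadditive ergodic theorem, $r_n/n\to v:=\inf_n\E(r_n)/n$ a.s. The next two lemmas adapt arguments of Durrett \cite{Dur} and Kuczek \cite{Kuc}.

\begin{lemma}\label{lem:speed}
In the environment $\beta p$ we have $\E(r_n)\ge0$ for all $n$. In the environment $p$ we have $v>0$.
\end{lemma}

\begin{proof}
In the environment $\beta p$, with positive probability $l_n\le r_n$ for all $n$. By symmetry the speed is non-negative, which proves the first claim.

Write $r^B$ for the right edge started from $B$. If $B\subset(-\infty,z-2]$ is infinite, then
\[
r^{B\cup\{z\}}_n-r^B_n=(r_n^{\{z\}}-r_n^B)^+\ge r_n^{(-\infty,z]}-r_n^{(-\infty,z-2]},
\]
and the right-hand side has quenched mean $2$. Raise the parameters from $\beta p_k$ to $p_k$, one layer at a time. At layer $k$, with probability at least $(1-\beta)b$, this opens the right edge of the rightmost individual, and so adds a site to the right of all others. Hence $\E(r_n)\ge2(1-\beta)bn$.
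\end{proof}

We call $n\ge0$ a \emph{break time} if $(r_n,n)$ is connected to infinity. Let $\tau_0$ be the first break time and $\tau_1,\tau_2,\dots$ the successive gaps between break times. Let $W_i$ be $v\tau_i$ minus the increment of $r$ over the $i$th gap. Note that $|W_i|\le2\tau_i$ and $\{T=\infty\}=\{\tau_0=0\}$.

\begin{lemma}\label{lem:break}
Under $\P$, the pairs $(\tau_i,W_i)_{i\ge1}$ are i.i.d.\ and independent of $(\tau_0,r_{\tau_0})$. We have $\E(\tau_1)=1/\rho$ and $\E(W_1)=0$, and the break times form a stationary renewal process. If $\E(T^a;T<\infty)<\infty$ for some $a>0$, then $\E(\tau_0^a)<\infty$ and $\E(\tau_1^{1+a})<\infty$.
\end{lemma}

\begin{proof}
Suppose that $n$ is a break time. By planarity, $t<n$ is a break time if and only if $(r_t,t)$ is connected to time $n$. Moreover, after time $n$, $r$ is the right edge of the cluster of $(r_n,n)$. Under $\P$, the layers after time $n$ are independent of the earlier ones. This gives the i.i.d.\ structure.

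If the cluster of the origin dies, we try again from $(r_T,T)$, and so on. Thus $\tau_0$ is at most the sum of a geometric number of independent copies of $T$ conditioned to be finite. Each $n$ is a break time with probability $\rho$. Decomposing according to the last break time before $n$ gives $\P(\tau_0\le n)=\rho\sum_{j\le n}\P(\tau_1>j)$. Hence $\rho\E(\tau_1)=1$ and $\P(\tau_0>n)=\rho\sum_{j>n}\P(\tau_1>j)$, which gives stationarity and the moment bounds. Finally $\E(W_1)=0$ because $r_n/n\to v$.
\end{proof}

Let $I$ be a time interval of length $h$. We write $a_k(I)$ for the quenched probability that none of $k$ consecutive sites at the beginning of $I$ is connected to its end. The Harris inequality gives $a_{k+j}\ge a_ka_j$, and independence gives $a_{j(k+h)}\le a_k^j$. So there is $\chi(I)\in(0,\infty]$, the \emph{crossing intensity} of $I$, such that
\begin{equation}\label{eq:chi}
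e^{-2\chi(I)(k+h)}\le a_k(I)\le e^{-2\chi(I)k}.
\end{equation}
It decreases when $I$ grows. We set
\[
\chi_h=\chi([0,h]),\qquad \Phi_h(x)=h^{-1}\E\big(e^{-x\chi_h}\big).
\]
Since paths have speed one, \eqref{eq:chi} gives $\Pq(r_h<-x)\ge e^{-\chi_h(x+5h)}$ for $x\ge0$, and
\begin{equation}\label{eq:jump}
e^{-\chi_h(x+5h)}\le\Pq(r_h<vh-x)\le e^{-\chi_h(x-2h)}\qquad(x>2h).
\end{equation}
Taking $k=1$ in \eqref{eq:chi}, we see that $\chi_h\le Q(0,h)$ whenever $Q(0,h)\le1/2$. Integrating in $x$ gives $\Eq(r_h^-)\ge1/\chi_h-5h$. In the environment $\beta p$ we have $\E(r_h^-)\le\E(r_h^+)\le h$. Therefore
\begin{equation}\label{eq:harm}
\E(1/\chi_h)\le6h\quad\text{and}\quad\E(1/Q(0,h))\le8h\qquad\text{in the environment }\beta p.
\end{equation}

Now let $A$ be a finite non-empty set, possibly random with a given initial law. Its \emph{level process} is
\[
X_t=-\log\Pq(\xi^A_t\ne\emptyset),\qquad 0\le t\le\infty.
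\]
It is adapted to $\calG_t=\sigma(p_n,n\le t)$. Let $\nu_t$ be the quenched law of $\xi_t^A$, modulo translations, given that it is non-empty. After a stopping time $\sigma$, the process $X_{\sigma+t}-X_\sigma$ is the level process with initial law $\nu_\sigma$ in an independent environment. A non-empty set contains a site, so
\begin{equation}\label{eq:level}
0\le X_u-X_t\le-\log Q(t,u)\qquad(t\le u).
\end{equation}
In particular, the jumps of $X$ are at most $\ell:=\log(1/b)$. With $G(x)=\P(Q<e^{-x})$, we also get
\begin{equation}\label{eq:markov}
\P(X_\infty-X_\sigma>x\,|\,\calG_\sigma)\le G(x).
\end{equation}

The event $\{Q>0\}$ is shift invariant, so $Q>0$ a.s. Stopping when $X$ first exceeds $x$ gives $G(x+y+\ell)\le G(x)G(y)$. It follows that $-x^{-1}\log G(x)$ converges to a positive limit, which must be $\kappa$, and that
\begin{equation}\label{eq:G}
G(x)\ge e^{-\kappa(x+\ell)}\quad(x\ge0),\qquad G(x)\le C_se^{-sx}\quad(0<s<\kappa,\ x\in\mathbb R).
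\end{equation}
Finally, $\Pq(h<T^A<\infty)=e^{-X_h}-e^{-X_\infty}$, so Markov's inequality yields
\begin{equation}\label{eq:late}
\P(X_h\le z,\ X_\infty>X_h+\epsilon)\le\frac{e^z}{1-e^{-\epsilon}}\,\P(h<T^A<\infty).
\end{equation}

\section{Crossing estimates in random environment}\label{sec:cross}

We call $a>0$ \emph{admissible} if for each $v'<v$ there is $C$ such that
\[
\P(\exists t\ge n:r_t<v't)\le Cn^{-a}\quad\text{for all }n\ge1.
\]
The aim of this section is the following result.

\begin{proposition}\label{prop:adm}
Some $a>0$ is admissible. If $\kappa>1$, every $a\in(0,\kappa-1)$ is admissible.
\end{proposition}

Let $0<D\le L$ be even integers. A \emph{block} is an interval $[t,t+L]$ with $t\in L\Z$. For $z$ even, let $E(z,t)$ be the event that some open path $\gamma$ on $[t-L,t+2L]$ satisfies $\gamma(t)\le z$ and $\gamma(t+L)\ge z+D$. Let $\bar E(z,t)$ be its mirror image around $z$. The block is \emph{$\epsilon$-good} if $\Pq(E(0,t))\ge1-\epsilon$, and \emph{bad} otherwise. This depends only on the environment in the block and its two neighbors.

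For $z\ge0$ with $D\le vL-3z-4$, we have
\begin{equation}\label{eq:E}
\P(E(0,0)^c)\le\P(r_{3L}<3vL-z)+2\P(r_L>vL+z).
\end{equation}
Indeed, let $x$ be the largest even integer below $-vL-z$. Take a path from $(-\infty,x]$ at time $-L$ to $[x+3vL-z,\infty)$ at time $2L$. Its position at time $0$ is bounded above by the right edge started from the first half-line. Its position at time $L$ is bounded below by the time-reversed left edge started from the second.

The next lemma shows that an isolated group of bad blocks costs no more than the search for a place to cross it. Fix even integers $0<g\le D/2$ and $y\ge L$, and an integer $K\ge10$. Set $v_0=(D-g)/L$ and $\epsilon'=C_0\epsilon Ky/g$, where $C_0$ is a large absolute constant.

\begin{lemma}\label{lem:step}
Assume $\epsilon'\le1/2$. Let $J$ be a union of $K$ consecutive blocks, all $\epsilon$-good except possibly those in a union $I\subset J$ of ten consecutive blocks. Let $I^+$ be $I$ with one block added on each side, and $q=1-a_{y/2}(I^+)$. For every $N\ge1$, with quenched probability at least $1-e^{-(1-\epsilon')qN}$, there is an open path $\gamma$ on $J$ with
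\[
-N(y+C_0L)\le\gamma(t)-v_0t\le0\quad\text{for all }t\in J.
\]
Moreover, if $I'$ is a union of twelve consecutive $\epsilon$-good blocks, then $a_{L/2}(I')\le1/2$.
\end{lemma}

\begin{proof}
Let $(x,t)$ be connected to time $t+L$ by a path $\pi$, and let $z_-\le x\le z_+$ be consecutive points of $g\Z$. Suppose that $E(z_-,t)$ and $\bar E(z_+,t)$ occur, through paths $\gamma$ and $\gamma'$. Since $\gamma(t+L)\ge\gamma'(t+L)$, the path $\pi$ meets $\gamma$ or $\gamma'$. By planarity, $(x,t)$ is then connected to the positions of both paths at time $t+L$.

Thus we may move across the block with a displacement in $[v_0L,L]$ or in $[-L,-v_0L]$, at our choice, and we arrive at a site connected to time $t+2L$. The same argument works backward in time, because $\gamma$ and $\gamma'$ extend to time $t-L$.

Consider a tube of slope $v_0$ and width $y+C_0L$, and $y/2$ consecutive sites in its middle at the beginning of $I^+$. Require that one of these sites is connected to the end of $I^+$. Require also that $E(z,t)$ and $\bar E(z,t)$ occur for all blocks $[t,t+L]$ of $J\setminus I$ and all $z\in g\Z$ in the tube at distance at least $10L$ from its sides. By the Harris inequality, all this has probability at least $(1-\epsilon')q$.

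On this event, extend the crossing of $I$ block by block, forward and backward, always choosing the move toward the axis of the tube. This produces a path on $J$ inside the tube. Disjoint tubes are independent, and $N$ adjacent ones give the first claim.

For the second claim, if $I'$ starts at time $t$, the event $E(z,t)$ provides a site of $(z-L,z]$ connected to time $t+L$. We extend forward from it.
\end{proof}

To start the argument without any knowledge of $\kappa$, we use a sharp threshold in the manner of \cite{FK}.

\begin{lemma}\label{lem:sharp}
Let $q=1-a_{L/2}([0,12L])$. Then $\P(q<1/80)\le CL^{-c}$.
\end{lemma}

\begin{proof}
Fix the environment. For $u\in[\beta,1]$, let $F(u)$ be the probability, in the environment $up$, that the cylinder $(\Z/40L\Z)\times[0,12L]$ is crossed from bottom to top. If $q(u)$ is the value of $q$ in that environment, then $q(u)\le F(u)\le40q(u)$.

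We use the influence inequality of \cite{BKKKL} in the form of \cite[Section 4.5]{Gri10}. An increasing event of probability $F$ in a finite product of unit intervals has total influence
\[
\mathcal I\ge cF(1-F)\log(1/(2\iota)),
\]
where $\iota$ is the largest influence and $c$ is absolute. Here the influences are the pivotal probabilities of the edges, and $\iota\le\mathcal I/(20L)$ by rotation invariance. Hence $\mathcal I\ge cF(1-F)\log L$.

Russo's formula gives $F'\ge b\mathcal I$. So $q(1)<1/80$ implies $q(\beta)\le F(\beta)\le L^{-c}$. By \eqref{eq:chi}, it then implies $\chi_{12L}\le2L^{-1-c}$ in the environment $\beta p$, for $L$ large. We conclude with \eqref{eq:harm} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
Fix $v'\in(0,v)$ and $\delta\in(0,1/4)$. For $k\ge k_0$ we set
\[
K_k=2^k,\qquad L_{k+1}=K_kL_k,\qquad g_k=L_k/K_k,\qquad\epsilon_k=K_k^{-10}.
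\]
We choose $k_0$ large, and then $L_{k_0}$ a large power of two. Put $v_k=(D_k-g_k)/L_k$, where $D_{k_0}$ is such that $v_{k_0}$ is close to $(v+v')/2$, and $D_k$ is defined below. Let $u_k$ be the probability that a block at scale $k$ is not $\epsilon_k$-good. Let $q_k$ be the variable of Lemma \ref{lem:sharp} for $L=L_k$, and $\pi_k=\P(q_k<K_k^{2\delta-1})$.

Consider at most $2K_k^2$ consecutive blocks at scale $k$. Suppose that no two bad blocks have indices differing by ten or more, and that the corresponding $q$ is at least $K_k^{2\delta-1}$. We apply Lemma \ref{lem:step} with $y=L_k$ and $N=\lceil K_k^{1-\delta}\rceil$. Outside an event of quenched probability $\exp(-K_k^\delta/2)\le\epsilon_{k+1}$, it gives a path with
\[
-C_1K_k^{-\delta}L_{k+1}\le\gamma(t)-v_kt\le0,
\]
where $C_1$ is absolute.

Let $D_{k+1}$ be the largest even integer below $(v_k-C_1K_k^{-\delta})L_{k+1}$. The losses in speed are summable, so $v_k-C_1K_k^{-\delta}>v'$ for all $k$. Taking $J=[-L_{k+1},2L_{k+1}]$, and then $J=[0,L_{k+2}]$, we obtain
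\begin{gather}
u_{k+1}\le9K_k^2u_k^2+3K_k\pi_k,\label{eq:rec}\\
\P(\exists t\in[L_{k+1},L_{k+2}]:r_t<v't)\le4K_k^4u_k^2+2K_k^2\pi_k+e^{-K_k^\delta/2}.\label{eq:edge}
\end{gather}

For $a>0$, let $\bar u_k=K_{k_0}^{-3-a}(L_k/L_{k_0})^{-a}$. For $k_0$ large, $\bar u_k\le K_k^{-3-a}$. By \eqref{eq:E} and the law of large numbers, $u_{k_0}\le\bar u_{k_0}$ for $L_{k_0}$ large. By \eqref{eq:rec}, the bound $u_k\le\bar u_k$ propagates as long as it implies
\begin{equation}\label{eq:need}
6K_k\pi_k\le K_k^{-a}\bar u_k .
\end{equation}
The right-hand side of \eqref{eq:edge} is then at most $5K_k\bar u_k+e^{-K_k^\delta/2}$. Since $\log L_k$ is of order $k^2$, summing over $k$ shows that every exponent smaller than $a$ is admissible.

By Lemma \ref{lem:sharp}, $\pi_k\le CL_k^{-c}$, so \eqref{eq:need} holds with $a=c/2$. This proves the first claim.

For the second, note that $-\log q_k$ is the value at time $12L_k$ of a level process. Stop it when it exceeds $\log2$. By \eqref{eq:markov} and the last claim of Lemma \ref{lem:step}, for $s<\kappa$,
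\[
\pi_k\le\P(q_k<1/2)\,G\big((1-2\delta)\log K_k-\log2-\ell\big)\le C_su_kK_k^{-s(1-2\delta)}.
\]
So \eqref{eq:need} holds for $k_0$ large whenever $1+a<s(1-2\delta)$.
\end{proof}

\begin{corollary}\label{cor:fault}
If $a$ is admissible, each of the following events has probability at most $Cn^{-a}$: some site of $[0,n]$ is connected to time $n$ but not to infinity; no site of $[0,n]$ is connected to infinity. Moreover, there is $a_0\in(0,1)$ such that
\begin{equation}\label{eq:unif}
\sup_A\P(n<T^A<\infty)\le Cn^{-a_0}.
\end{equation}
\end{corollary}

\begin{proof}
Cover $[0,n]$ by $O(1)$ intervals $[z,z']$ of length at most $vn/2$. Outside an event of probability $Cn^{-a}$, for all $t\ge n$, the right edge from $(-\infty,z]$ lies to the right of $z'$, and the left edge from $[z',\infty)$ lies to the left of $z$. By \eqref{eq:planar}, no site of $[z,z']$ can then die after time $n$. Also, when $r_n\ge0$, some site of $[-n,0]$ is connected to time $n$. This proves the first two bounds.

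For \eqref{eq:unif}, take integers $j,k\ge1$. If $|A|\le k(j+1)$, the probability is at most $Ck(j+1)n^{-a}$. Otherwise $A$ contains $k$ sites at mutual distances larger than $2j$. Their survivals up to time $j$ are independent under $\Pq$, so
\[
\P(T^A<\infty)\le\E\big((1-Q)^k\big)+Ckj^{-a}.
\]
The expectation decays polynomially in $k$, by \eqref{eq:G}. We take $j$ a small power of $n$, and $k$ of order $j^{a/2}$.
\end{proof}

\section{Tail of the quenched survival probability}\label{sec:tail}

We first show that, when the level process climbs high, it does so quickly.

\begin{lemma}\label{lem:short}
For $0<s<\kappa$ and $\epsilon\in(0,1]$, there is $C$ such that for every initial law, $x\ge0$ and $h\ge1$,
\[
\P(X_h\le x,\ X_\infty>x+\epsilon)\le Ce^{-sx}h^{-a_0}.
\]
\end{lemma}

\begin{proof}
Let $N=\lfloor x\rfloor+1$. If $h<N$, the bound follows from \eqref{eq:markov} and \eqref{eq:G}. Otherwise, $[0,h]$ contains $N$ consecutive intervals of length $h'=\lfloor h/N\rfloor$, and on one of them, say $[t,t+h']$, $X$ increases by at most $1$. Fix $t$ and $j=\lfloor X_t\rfloor$.

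Reaching level $j$ has probability at most $G(j-1)$. Given $\calG_t$, by \eqref{eq:late} and \eqref{eq:unif}, the probability that $X$ increases by at most $1$ on $[t,t+h']$ and later exceeds $X_{t+h'}+\epsilon$ is at most $Ch'^{-a_0}$. When it does so, $X\le j+2+\epsilon+\ell$. The remaining climb therefore has probability at most $G(x-j-2-\ell)$. We sum over $t$ and $j$, using \eqref{eq:G} with an exponent in $(s,\kappa)$.
\end{proof}

Suppose $\kappa<\infty$. Lemma \ref{lem:short} with $s$ close to $\kappa$, together with \eqref{eq:G}, shows that for every $\delta>0$ and all large $x$,
\begin{equation}\label{eq:shortlow}
\P\big(Q(0,\lceil x^\delta\rceil)<1/x\big)\ge cx^{-\kappa}.
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $\kappa>1$, and \eqref{eq:formula} holds.
\end{lemma}

\begin{proof}
Define $\theta>1$ by $b^{\theta-1}=\beta$, so that $\beta p_n\le p_n^\theta$. Raising all edge parameters to the power $\theta$ turns the probability $F$ of an increasing event into at most $F^\theta$. This is \cite[Theorem 2.38]{Gri99}, whose proof by induction on the edges allows different parameters. If $\kappa<\infty$, then \eqref{eq:shortlow} and \eqref{eq:harm} give $cx^{\theta-\kappa}\le8\lceil x^\delta\rceil$. Hence $\kappa\ge\theta$.

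Next, $Q\le m_{kn}$, and $m_{kn}$ is at most a product of $k$ independent copies of $m_n$. So $\E(m_n^{-s})>1$ implies $\E(Q^{-s})=\infty$. Conversely, suppose that $\E(m_n^{-s})\le1$ for all $n$. Since $m_n\le(n+1)Q(0,n)$, we get $\E(Q(0,n)^{-s})\le(n+1)^s$. Then \eqref{eq:shortlow} gives $s\le\kappa$.
\end{proof}

From now on every $a\in(0,\kappa-1)$ is admissible. In the rest of this section we assume $\kappa<\infty$.

\subsection{The size of the conditioned cluster}

Let $w(B)=1+(\max B-\min B)/2\ge|B|$, and let $Z_t$ be the mean of $|B|$ under $\nu_t$. For a deterministic initial set $A$, for $t'\le t$ and $j\in\{1,2\}$, we claim that
\begin{equation}\label{eq:BK}
\nu_t(w^j)\le(t-t'+1)^j+(w(A)+t)^je^{-X_t}+\sum_{0\le u<t'}(t-u+1)^jZ_uQ(u,t).
\end{equation}
To see this, choose open paths from $A$ to $\min\xi_t^A$ and to $\max\xi^A_t$. If their last common site is at time $u$, then $w(\xi^A_t)\le t-u+1$. By the BK inequality and \eqref{eq:level}, this has quenched probability at most
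\[
Z_ue^{-X_u}Q(u,t)^2\le Z_uQ(u,t)e^{-X_t}.
\]
If they have no common site, then $w(\xi_t^A)\le w(A)+t$, and this has probability at most $e^{-2X_t}$. This proves \eqref{eq:BK}. In particular,
\[
Z_t\le\nu_t(w^2)\le U_t:=1+(w(A)+t)^2e^{-X_t}+\sum_{0\le u<t}(t-u+1)^2Z_ue^{X_u-X_t}.
\]
Let $f=t-t'\ge1$. For $t'\le u<t$, \eqref{eq:BK} gives $Z_u\le f+fU_{t'}e^{X_{t'}-X_u}$. Substituting this in the definition of $U_t$, we find
\begin{equation}\label{eq:U}
U_t\le8f^4\big(1+U_{t'}e^{X_{t'}-X_t}\big).
\end{equation}

Let $m$ be a large constant. Set $\sigma_0=0$, $\sigma_i=\inf\{t:X_t>im\}$ for $i\ge1$, and $V_i=\log U_{\sigma_i}$. We call the index $i$ \emph{narrow} if $\sigma_i<\infty$ and $V_i\le m$.

\begin{lemma}\label{lem:narrow}
There are $m,C,c>0$ such that for all $A$ and $j<k$, on the event $\{\sigma_j<\infty,\ V_j\le m+(k-j)m/100\}$,
\[
\P\big(\sigma_k<\infty,\text{ fewer than $\tfrac{k-j}2$ indices in $(j,k)$ are narrow}\,\big|\,\calG_{\sigma_j}\big)\le Ce^{-(\kappa+c)m(k-j)}.
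\]
\end{lemma}

\begin{proof}
Let $f_i=\sigma_i-\sigma_{i-1}$ and $s=\kappa-a_0/1000$. Lemma \ref{lem:short} gives
\[
\E\big(f_i^{a_0/2};\sigma_{i+1}<\infty\,\big|\,\calG_{\sigma_{i-1}}\big)\le C'e^{-2sm},
\]
with $C'$ independent of $m$. Separating even and odd indices by the Cauchy--Schwarz inequality, we get
\[
\E\Big(\prod_{j<i<k}f_i^{a_0/4};\sigma_k<\infty\,\Big|\,\calG_{\sigma_j}\Big)\le\big(C'e^{-2sm}\big)^{(k-j-1)/2}.
\]
As $s+a_0/400>\kappa$, for $m$ large the event $\{\sigma_k<\infty,\ \sum_{j<i<k}\log f_i>(k-j)m/100\}$ satisfies the required bound. On the other hand, by \eqref{eq:U},
\[
0\le V_i\le V_{i-1}+4\log f_i+3-(m-\ell)\mathbf 1_{\{i-1\text{ is not narrow}\}}.
\]
Sum this over $j<i<k$. Outside the previous event, at most $2+(k-j)/10$ indices in $[j,k-2]$ fail to be narrow. This proves the lemma for $k-j\ge10$. The other cases are absorbed in $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
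By \eqref{eq:G} and Lemma \ref{lem:kappa}, only the upper bound remains. Let $\bar G(x)=\P(\exists t:m_t\le e^{-x})$. Submultiplicativity of the mean gives $\bar G(x)^n\le\bar G(nx)\le\P(Q\le e^{-nx})$. Hence $\bar G(x)\le e^{-\kappa x}$.

Take $A=\{0\}$, so that $0$ is narrow. If $j$ is narrow, then $m_{\sigma_j}\le e^{-(j-1)m}$. Decomposing according to the last narrow index before $k$, Lemma \ref{lem:narrow} gives
\[
G(km)=\P(\sigma_k<\infty)\le\sum_{j<k}e^{-\kappa(j-1)m}\,Ce^{-(\kappa+c)m(k-j)}\le Ce^{-\kappa km}.\qedhere
\]
\end{proof}

\subsection{Regular variation}

Consider signed measures on finite non-empty sets modulo translations, with the norm $\|\mu\|=\sum_B|B|\,|\mu(B)|$. Let $P_u$ be the sub-Markov kernel of one generation with parameter $u$. These operators have norm at most $2$ and are strongly continuous in $u$. The next lemma is a weighted form of the Yaglom limit of Ferrari, Kesten and Mart\'inez \cite{FKM}.

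\begin{lemma}\label{lem:yaglom}
There are $\lambda\in(0,1)$, a probability measure $\nu_*$ of finite norm, and an increasing function $\phi$ with $c\le\phi(B)\le C|B|$, such that the operators $\lambda^{-t}P_b^t$ are uniformly bounded and converge strongly to $\mu\mapsto\mu(\phi)\nu_*$.
\end{lemma}

\begin{proof}
We work in the constant environment $b$. By \eqref{eq:formula} and monotonicity, $m_n<1$ for some $n$, so $Q(0,t)$ decays exponentially. Using \eqref{eq:BK} with $j=1$ and $t-t'$ a large constant, we see by induction that $Z_t$ is bounded. Then \eqref{eq:BK} shows that $\sup_t\nu_t(w^2)<\infty$ for every $A$.

The sequence $Q(0,t)$ is supermultiplicative, $m_t$ is submultiplicative, and $m_t\le CQ(0,t)$. Hence both are of exact order $\lambda^t$ for some $\lambda\in(0,1)$. As $Z_t$ is bounded, the probability to go from a singleton to a singleton in $t$ steps is also of order $\lambda^t$.

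The kernel $P_b$ is irreducible and aperiodic. By the theorem of Vere-Jones \cite{VJ}, when one diagonal entry of $\lambda^{-t}P_b^t$ stays bounded away from $0$ and $\infty$, all entries converge to positive limits of the form $\phi(A)\nu_*(B)$. The bound on $\nu_t(w^2)$ upgrades this to convergence in norm for each $A$. Finally $\|\delta_AP_b^t\|\le|A|m_t$ gives uniform boundedness, and $\phi(A)=\lim\lambda^{-t}\Pq(T^A>t)$ gives the properties of $\phi$.
\end{proof}

For a word $\bw$ of $d$ letters in the support of $p_1$, let $P_\bw$ be the product of the corresponding kernels, and $\Delta(\bw)=-\log(\nu_*P_\bw)(\phi)$. Let $\bw_1,\bw_2,\dots$ be independent copies of $(p_1,\dots,p_d)$. Let $X^*$ be an independent copy of $X_\infty$ for the initial law $\nu_*$. We set
\[
F_N(z)=\P\big(\Delta(\bw_1)+\dots+\Delta(\bw_N)+X^*>z\big).
\]

\begin{lemma}\label{lem:smooth}
For $t\in\mathbb R$ and $\delta\in(0,1)$, there are $d$ and $N$ such that for all large $z$,
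\[
F_N(z+t+\delta)\le(e^{\kappa\delta/2}+\delta)e^{-\kappa t}F_N(z).
\]
\end{lemma}

\begin{proof}
The function $\Delta$ is continuous and strictly decreasing in each letter. The law of $p_1$ is not degenerate, since the process dies in the constant environment $b$. As $Q>0$ a.s., for $d$ large there is a word with $Q(0,d)\ge c$ that has at least $cd$ letters smaller than the maximum of the support. Raise these letters to the maximum one at a time. The total change of $\Delta$ is at most $C\log d$, so one of the steps changes it by at most $C(\log d)/d$. Hence, for $d$ large,
\[
\P\big(0<|\Delta(\bw_1)-\Delta(\bw_2)|<\delta/2\big)>0.
\]

We have $Q\le e^{-X^*}\le\|\nu_*\|Q$ in the same environment. By Theorem \ref{thm:kappa}, $\psi(z)=e^{\kappa z}\P(X^*>z)$ is bounded away from $0$ and $\infty$ on $[0,\infty)$. Tilt the law of $\Delta(\bw_1)$ by $e^{\kappa\Delta}$, and let $S$ be a sum of $N$ independent tilted variables. Then $F_N(z)$ is a constant multiple of $e^{-\kappa z}\E\psi(z-S)$.

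We use Ornstein's coupling of two such sums $S,S'$. At each step draw two independent increments. Keep both if they differ by less than $\delta/2$, and otherwise use the first one twice. The difference of the partial sums is a non-degenerate symmetric walk with steps smaller than $\delta/2$. It eventually enters $(t-\delta/2,t+\delta/2)$, and from then on we use equal increments.

When the coupling has succeeded by step $N$, monotonicity of the tail of $X^*$ gives $\psi(z+t+\delta-S')\le e^{3\kappa\delta/2}\psi(z-S)$. For $N$ large, the complementary event contributes at most $\delta\inf\psi$.
\end{proof}

We can now prove the main estimate of this section. We write $h^+=h+\lceil h^{1/2}\rceil$.

\begin{proposition}\label{prop:ratio}
Let $\Lambda>0$ and $\delta\in(0,1)$. There are $\zeta\in(0,1/8)$ and $c>0$ such that for $x$ large and all integers $h\in[x^{\zeta/4},x^{2\zeta}]$,
\[
\Phi_h(\Lambda x)\le(1+\delta)\Lambda^{-\kappa}\Phi_{h^+}((1-\delta)x)+x^{-\kappa-c}.
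\]
\end{proposition}

\begin{proof}
It suffices to prove this with $\delta$ replaced by a multiple of $\delta$ depending only on $\kappa$. Let $t=\log\Lambda$, and take $d,N$ from Lemma \ref{lem:smooth}.

\emph{Trials.} A trial reads $n_0=(N+1)j+Nd$ successive layers as a sequence $R_0,\bw_1,R_1,\dots,\bw_N,R_N$, where each run $R_i$ has length $j$. It \emph{succeeds} if all letters of the runs are at most $b+\epsilon_1$. This event has probability $\pi>0$ and is independent of the words $\bw_i$.

The probability measures with $\nu(w^2)\le e^m$ form a compact set for our norm. By Lemma \ref{lem:yaglom}, we can choose $j$ large and then $\epsilon_1$ small so that, for all such $\nu$ and all successful trials,
\[
\|\nu P_{R_0}P_{\bw_1}\cdots P_{\bw_N}P_{R_N}-\alpha\nu_*\|\le\tfrac\delta4\alpha,\qquad\alpha=\nu(\phi)\lambda^{j(N+1)}e^{-\sum_i\Delta(\bw_i)}.
\]
The quenched survival probability of a set $B$ lies between $1$ and $|B|$ times that of a singleton. Consequently, if a trial starts at $\sigma_i$ with $i$ narrow and succeeds, then
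\begin{equation}\label{eq:regen}
\Big|X_\infty-Y-\sum_{n=1}^N\Delta(\bw_n)-X^*\Big|\le\delta/2.
\end{equation}
Here $Y\le X_{\sigma_i}+C$ is $\calG_{\sigma_i}$-measurable, and $X^*$ depends only on the layers after the trial.

\emph{A trial succeeds.} Let $A$ consist of $k=h\lceil\log h\rceil$ consecutive sites. Let $y\ge(1-4\zeta)\log x$ and $k_*=\lfloor y/2m\rfloor$. We start a trial at $\sigma_i$ for each narrow $i\in(0,k_*)$, unless the previous trial is still in progress. Let $H$ be the event that some trial starting by time $h$ succeeds. Put $z=y+t+2\delta$.

For $\zeta$ small, $V_0=\log(1+k^2)\le mk_*/100$. By Lemma \ref{lem:narrow} and \eqref{eq:markov}, the probability that $X_\infty>z$ and fewer than $k_*/2$ indices in $(0,k_*)$ are narrow is at most $Ce^{-(\kappa+c)y}$. If there are more narrow indices and no trial succeeds, then at least $k_*/(2n_0)$ trials fail.

Success of a trial and $\{X_\infty>z\}$ are both decreasing events of the future environment. By the Harris inequality, applied at the start of each trial, $X_\infty>z$ and $n$ initial failures occur together with probability at most $(1-\pi)^nG(z)$. Finally, $X_h>z$ forces $\sigma_{k_*}\le h$. Therefore
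\[
\P(X_h>z)\le\P(H,X_\infty>z)+Ce^{-(\kappa+c_1)y},
\]
where $c_1>0$ does not depend on $\zeta$.

\emph{Comparison.} Apply \eqref{eq:regen} to the first successful trial, for which $Y\le y/2+C$. Lemma \ref{lem:smooth} gives
\begin{align*}
\P(H,X_\infty>z)&\le\E\big(\mathbf 1_HF_N(y+t+\tfrac32\delta-Y)\big)\\
&\le(1+C\delta)\Lambda^{-\kappa}\E\big(\mathbf 1_HF_N(y+\tfrac12\delta-Y)\big)\le(1+C\delta)\Lambda^{-\kappa}\P(H,X_\infty>y).
\end{align*}
On $H$ we have $\sigma_1\le h$. For $s\in(1,\kappa)$, \eqref{eq:late} and Corollary \ref{cor:fault} give $\P(\sigma_1<\infty)\le Ch^{1-s}$. Applying Lemma \ref{lem:short} at time $\sigma_1$, we obtain
\begin{equation}\label{eq:ratioX}
\P(X_h>y+t+2\delta)\le(1+C\delta)\Lambda^{-\kappa}\P(X_{h^+}>y-\delta)+C'e^{-(\kappa+c_1)y}+C'h^{1-s-a_0/2}e^{-sy}.
\end{equation}

Let $\be$ be an independent standard exponential variable, so that $h\Phi_h(x)=\P(x\chi_h<\be)$. We may discard the event $\{\be>\log^2x\}$. Set $y=\log(x/(2k\be))-3\delta$, so that $e^{-y}\le hx^{-1}\log^4x$. By \eqref{eq:chi}, for $x$ large,
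\[
\Lambda x\chi_h<\be\ \Longrightarrow\ X_h>y+t+2\delta,\qquad X_{h^+}>y-\delta\ \Longrightarrow\ e^{-5\delta}x\chi_{h^+}<\be.
\]
We integrate \eqref{eq:ratioX} over $\be$ and divide by $h$. The first error term is at most $x^{-\kappa-c_1/2}$ if $\zeta$ is small. The second is at most $h^{-a_0/2}x^{-s+o(1)}$, which is at most $x^{-\kappa-c}$ if $s$ is close to $\kappa$.
\end{proof}

\section{Maximal displacement for the branching-coalescing random walk in random environment}\label{sec:max}

By Corollary \ref{cor:fault} and Lemmas \ref{lem:break} and \ref{lem:kappa}, the variables $\tau_1$ and $W=W_1$ have finite moments of every order less than $\kappa$. Let $S_j=W_1+\dots+W_j$, and let $N_n$ be the number of break times in $(\tau_0,n]$. We write
\begin{equation}\label{eq:decomp}
r_n-vn=-S_{N_n}+R_n .
\end{equation}
Let $s\in(1,\kappa)$. If a site of $[-z,0]$ is connected to infinity, then $|r_{\tau_0}|\le z+\tau_0$. After the last break time before $n$, the edge has speed at most one, and the elapsed time is controlled by stationarity. Corollary \ref{cor:fault} and Lemma \ref{lem:break} thus give
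\begin{equation}\label{eq:R}
\P(|R_n|>z)\le Cz^{1-s}\qquad(1\le z\le n).
\end{equation}

Until Section \ref{sec:end} we assume $\kappa\le2$. The inequalities of Doob and of von Bahr and Esseen \cite{vBE} give
\begin{equation}\label{eq:dev}
\P\big(\max_{j\le n}|S_j|>z\big)+\P(|r_n-vn|>z)\le Cnz^{-s}\qquad(1\le z\le n).
\end{equation}
In the same way, $\P(|N_n-\rho n|>\delta n)\le Cn^{1-s}$. We set
\[
\eta=\frac{\kappa-1}{100},\qquad n(x)=\lceil x^{1+\eta}\rceil,\qquad\Psi(x)=\frac{\P\big(r_{n(x)}<vn(x)-x\big)}{n(x)}.
\]

\begin{lemma}\label{lem:onejump}
For $\delta\in(0,1)$, there is $c>0$ such that for $x$ large and $n=n(x)$,
\begin{gather}
(1-\delta)\rho\P(W>(1+\delta)x)-x^{-\kappa-c}\le\Psi(x)\le(1+\delta)\rho\P(W>(1-\delta)x)+x^{-\kappa-c},\label{eq:onejump}\\
\P\big(\max_{t\le n}(r_t-vt)>\delta x\big)\le e^{-x^c},\qquad\P(W<-x)\le x^{-\kappa-c}.\label{eq:up}
\end{gather}
\end{lemma}

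\begin{proof}
For $s$ close to $\kappa$, both $x^{1-s}$ and $(nx^{-s})^2$ are at most $nx^{-\kappa-c}$. So we may assume that $|R_n|\le\delta x/4$ and $|N_n-\rho n|\le\delta\rho n/4$. Let $n_\pm=(1\pm\delta/4)\rho n$.

Suppose that $\max_{j\le n_+}S_j>(1-\delta/4)x$ and that no step exceeds $(1-\delta)x$. After first passing $\delta x/4$, the walk must still gain $\delta x/2$. By \eqref{eq:dev}, this has probability at most $C(nx^{-s})^2$, and the upper bound follows.

For the lower bound, consider for $i\le n_-$ the event that $W_i>(1+\delta)x$ and that the walk with this step removed stays within $\delta x/4$ of the origin up to step $n_+$. These events are disjoint. Each has probability $(1-o(1))\P(W>(1+\delta)x)$ and forces $r_n<vn-x$.

Let $f(z)=\P(\max_{t\le n}(r_t-vt)>z)$. By \eqref{eq:subadd}, $f(z+z'+1)\le f(z)f(z')$. The maximum is at most $\tau_0+\max_{j\le n}|S_j|+\max_{1\le j\le n+1}\tau_j$, so $f(n^{1/s})\le1/2$ for $n$ large. Since $n^{1/s}\le x^{1-c}$, the first bound in \eqref{eq:up} follows. For the second, $\P(W<-x)\le\P(\tau_1>n)+f(x)/\rho$.
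\end{proof}

It remains to compare $\Psi$ with $\Phi_h$, for $h$ a small power of $x$.

\subsection{The upper bound}

\begin{lemma}\label{lem:local}
Let $B>1$ and $\delta\in(0,1)$. Given $n$, let $L$ be the smallest even integer with $L^{1+4\eta}\ge n$, and $h=\lfloor L^{1+2\eta}\rfloor$. There is $c>0$ such that for $n$ large and $\frac12n^{1/(1+\eta)}\le x\le n^B$,
\[
n^{-1}\P(r_n<vn-x)\le(1+\delta)\Phi_h((1-\delta)x)+x^{-\kappa-c}.
\]
\end{lemma}

\begin{proof}
Note that $x\ge L^{1+2\eta}$. Take even integers $g\sim L^{1-4\eta}$ and $y\sim L^{1+\eta}$. Let $D$ be the largest even integer below $vL-g$, and set $\epsilon=L^{-10\eta}$, $K=\lceil n/L\rceil$ and $J=[0,KL]$. Then $\epsilon'\to0$ and $v_0n\ge vn-CL$. By \eqref{eq:E}, \eqref{eq:dev} and Markov's inequality, a block is bad with probability $u\le L^{1-\kappa+19\eta}$. Let $\mathcal B$ be the event that $J$ contains two bad blocks whose indices differ by at least ten.

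\emph{Outside $\mathcal B$.} We apply Lemma \ref{lem:step} with $N=(1-o(1))x/y$. By \eqref{eq:chi}, $q\ge1-e^{-\chi(I^+)y}$. Distinguishing whether or not $\chi(I^+)y\le\delta/2$, we get
\[
\Pq(r_n<vn-x)\le e^{-(1-\delta)x\chi(I^+)}+e^{-cL^\eta}.
\]
There is a deterministic family of $(1+o(1))n/h$ intervals of length $h$, with overlaps of length $12L$, one of which contains $I^+$. As $\chi$ is decreasing, the complement of $\mathcal B$ contributes at most $(1+o(1))n\Phi_h((1-\delta)x)+e^{-cL^\eta}$.

\emph{On $\mathcal B$.} We have $\P(\mathcal B)\le K^2u^2\le L^{2(1-\kappa)+47\eta}$. If $x\le L^{1+6\eta}$, this is at most $nx^{-\kappa}L^{-41\eta}$, and we are done.

Suppose that $x>L^{1+6\eta}$. By \eqref{eq:jump}, we may restrict to $\chi_n\le x^{-1}\log^2x$. Let $X$ be the level process of $n$ consecutive sites. Then \eqref{eq:chi} gives $X_n>z+1$, with $z=\log(x/(n\log^3x))$. Let $\sigma\le n$ be the first time at which $X>2$.

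By \eqref{eq:late} and Corollary \ref{cor:fault}, $\P(\sigma<\infty)\le Cn^{1-s}$. By Lemma \ref{lem:short}, the case $X_{\sigma+L}\le z$ has probability at most
\[
Cn^{1-s}e^{-sz}L^{-a_0}\le CnL^{-a_0}x^{-s}\log^6x.
\]

In the other case, for some $0\le j<K$, the event $A_j=\{X_{jL}\le2,\ X_{(j+2)L}>z\}$ occurs. For $j\ge1$, the measure $\nu_{(j-1)L}$ is carried by sets of diameter at most $4n$. By Corollary \ref{cor:fault}, such a set survives $L$ steps and dies later with probability at most $CKL^{1-s}$. Using \eqref{eq:late}, and then \eqref{eq:markov} at the first time $X>3$, we get
\[
\P(A_j\,|\,\calG_{(j-1)L})\le CKL^{1-s}e^{-sz}.
\]
The same bound holds for $j=0$, by the estimate on $\P(\sigma<\infty)$.

On $\mathcal B$, there is a bad block $[iL,(i+1)L]$ with $|i-j|\ge5$. The event that this block is bad is either $\calG_{(j-1)L}$-measurable or independent of $\calG_{(j+2)L}$. Summing over $i$ and $j$, this case has probability at most
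\[
CK^3uL^{1-s}e^{-sz}\le CnL^{-65\eta}x^{-s}\log^6x.
\]
Since $L\ge x^{1/(2B)}$, we conclude by taking $s$ close to $\kappa$.
\end{proof}

\begin{corollary}\label{cor:upper}
For $\zeta,\delta\in(0,1)$, there is $c>0$ such that for every large $x$ there is an integer $h\in[x^{\zeta/2},x^\zeta]$ with
\[
\Psi(x)\le(1+\delta)\Phi_h((1-\delta)x)+x^{-\kappa-c}.
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:local} with $n=n(x)$. It returns an integer $h=o(x)$. By \eqref{eq:jump}, $\Phi_h(x')\le h^{-1}\P(r_h<vh-(x'-5h))$ for $x'>7h$, so we can apply the lemma again with $n=h$. Each application multiplies $\log n$ by $\frac{1+2\eta}{1+4\eta}+o(1)$. After a bounded number of steps, $h$ lies in the required range.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
For $\delta\in(0,1)$, there is $c>0$ such that for $x$ large and all $h\le x^{1/2}$,
\[
\Psi(x)\ge(1-\delta)\Phi_h((1+\delta)x)-x^{-\kappa-c}.
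\]
\end{lemma}

\begin{proof}
Let $n=n(x)$. With the notation of \eqref{eq:subadd}, the events $\{r_h^{(ih)}<vh-(1+\delta/2)x\}$, for $0\le i<\lfloor n/h\rfloor$, are independent. By \eqref{eq:jump}, their common probability $\pi$ is at least $h\Phi_h((1+\delta)x)$.

If the $i$th event occurs, then $r_n<vn-x$, unless $r$ or $r^{((i+1)h)}$ gets ahead of the line of slope $v$ by $\delta x/4$. By \eqref{eq:up},
\[
\P(r_n<vn-x)\ge1-(1-\pi)^{\lfloor n/h\rfloor}-(n+1)e^{-x^c}.
\]
The left-hand side tends to $0$ by \eqref{eq:dev}. Hence $1-(1-\pi)^{\lfloor n/h\rfloor}=(1+o(1))n\pi/h$, uniformly in $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

The inequality $\kappa>1$ and the law of large numbers follow from Lemmas \ref{lem:kappa} and \ref{lem:speed} and from \eqref{eq:planar}. On $\{T=\infty\}$ we have $M_n=r_n$, and this event is independent of $(\tau_i,W_i)_{i\ge1}$. In \eqref{eq:decomp}, the sequence $R_n$ is tight and $N_n/n\to\rho$. By Anscombe's theorem, it is enough to identify the domain of attraction of the centered variable $W$.

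This variable is not degenerate: with positive probability $\tau_1=1$ and the edge moves by $+1$, and the same is true with $-1$. If $\kappa>2$, then $W$ has finite variance, and the first statement follows.

Let $\kappa\le2$. For $h=\lceil x^\epsilon\rceil$, \eqref{eq:shortlow} gives
\[
h\Phi_h(2x)\ge e^{-2}\P(\chi_h\le1/x)\ge cx^{-\kappa}.
\]
By Lemma \ref{lem:lower} and \eqref{eq:onejump}, $\P(W>x)\ge x^{-\kappa-o(1)}$. So all the error terms $x^{-\kappa-c}$ are negligible compared with $\P(W>x)$. By \eqref{eq:up}, so is $\P(W<-x)$.

Fix $\Lambda>0$ and $\delta>0$, and take $\zeta$ from Proposition \ref{prop:ratio}. We apply in turn the lower bound in \eqref{eq:onejump}, Corollary \ref{cor:upper}, Proposition \ref{prop:ratio}, Lemma \ref{lem:lower} with $h^+$, and the upper bound in \eqref{eq:onejump}. This gives
\[
\P\big(W>(1+C\delta)\Lambda x\big)\le(1+C\delta)\Lambda^{-\kappa}\,\P\big(W>(1-C\delta)x\big)
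\]
for $x$ large, with $C$ depending only on $\kappa$. Since $\Lambda$ and $\delta$ are arbitrary,
\[
\limsup_{x\to\infty}\frac{\P(W>\Lambda x)}{\P(W>x)}\le\Lambda^{-\kappa}\quad\text{for all }\Lambda>0.
\]
Using this for both $\Lambda$ and $1/\Lambda$, we see that the right tail of $W$ is regularly varying with index $-\kappa$.

By the classical criterion \cite[Section XVII.5]{Fel}, $W$ lies in the domain of attraction of the spectrally positive $\kappa$-stable law if $\kappa<2$, and of the normal law if $\kappa=2$. In both cases the norming sequence is regularly varying with index $1/\kappa$. \qed

\appendix
\section{Environments with a small exponent}

We prove Proposition \ref{prop:example}. Fix $\alpha\in(s,s')$. Let $p_1=1$ with probability $1-\delta_0$, and otherwise let $p_1=\max(b,e^{-\be/\alpha})$, where $\be$ is a standard exponential variable. Then
\[
\E(m_1^{-s'})\ge\delta_0b^\alpha(2b)^{-s'},
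\]
which exceeds $1$ for $b$ small. This gives $\kappa\le s'$. It remains to show that $\E(Q^{-s})<\infty$ in the environment $\beta p$, for $\delta_0$ and $1-\beta$ small, uniformly in $b$. We work in that environment, with $\beta\ge1/2$.

The map $u\mapsto1-(1-u)^k$ is concave and vanishes at $0$. So, given $\calG_t$, the jump $X_{t+1}-X_t$ of any level process is a non-decreasing $1$-Lipschitz function of $-\log p_{t+1}$, bounded by $-\log(\beta p_{t+1})$. Let $\sigma$ be the first time at which $X>\log2$. By lack of memory, given $\sigma$, the overshoot is stochastically dominated by $\log2+\be/\alpha$.

Set $C_2=4^s\alpha/(\alpha-s)$ and $\mu_n=\E(Q(0,n)^{-s})<\infty$. By \eqref{eq:level},
\begin{equation}\label{eq:over}
\E\big(e^{sX_n};\sigma\le n\big)\le C_2\,\mu_n\,\P(\sigma\le n).
\end{equation}
For $A=\{0\}$ we have $\P(\sigma\le n)\le2\P(T\le n)$, so $\mu_n\le2^s+2C_2\mu_n\P(T\le n)$. Thus
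\begin{equation}\label{eq:boot}
\P(T\le n)\le1/(4C_2)\quad\Longrightarrow\quad\mu_n\le2^{s+1}.
\end{equation}

We now run the induction in the proof of Proposition \ref{prop:adm}, with $D_{k_0}=L_{k_0}$ and $v'=1/2$. Choose $a,\delta>0$ with $1+a<s(1-2\delta)$, and $k_0$ large depending only on $s,\alpha,a,\delta$. The inequalities \eqref{eq:rec} and \eqref{eq:edge} do not use \eqref{eq:super}. For $\delta_0$ and $1-\beta$ small, all edges in a given finite region are open with probability close to one. So we can ensure that $u_{k_0}\le\bar u_{k_0}$ and $\P(T\le L_{k_0+1})\le1/(8C_2)$.

Suppose that $u_j\le\bar u_j$ for $j\le k$, and that \eqref{eq:need} holds for $j<k$. By \eqref{eq:planar} and \eqref{eq:edge},
\[
\P(T\le L_{k+1})\le\frac1{8C_2}+2\sum_{j\ge k_0}\big(5K_j^{-2}+e^{-K_j^\delta/2}\big)\le\frac1{4C_2}.
\]
By \eqref{eq:boot}, $\mu_{12L_k}\le2^{s+1}$. Then \eqref{eq:over} and the last claim of Lemma \ref{lem:step} give
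\[
\pi_k\le12\cdot2^{s+1}C_2\,u_kK_k^{-s(1-2\delta)}.
\]
This proves \eqref{eq:need} for $k$, and hence $u_{k+1}\le\bar u_{k+1}$. Therefore $\mu_n\le2^{s+1}$ for all $n$. In particular \eqref{eq:super} holds, and $\kappa\ge s$ by monotonicity. \qed

\begin{thebibliography}{99}
\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{BVH} H. Barghathi, T. Vojta and J. A. Hoyos. Contact process with temporal disorder. \emph{Phys. Rev. E} 94 (2016). arXiv:1603.08075.
\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.} 36 (2004).
\bibitem{BKKKL} J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson and N. Linial. The influence of variables in product spaces. \emph{Israel J. Math.} 77 (1992).
\bibitem{Dur} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984).
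\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.
\bibitem{FKM} P. A. Ferrari, H. Kesten and S. Mart\'inez. $R$-positivity, quasi-stationary distributions and ratio limit theorems for a class of probabilistic automata. \emph{Ann. Appl. Probab.} 6 (1996).
\bibitem{FK} E. Friedgut and G. Kalai. Every monotone graph property has a sharp threshold. \emph{Proc. Amer. Math. Soc.} 124 (1996).
\bibitem{GP} A. Galves and E. Presutti. Edge fluctuations for the one dimensional supercritical contact process. \emph{Ann. Probab.} 15 (1987).
\bibitem{Gri99} G. Grimmett. \emph{Percolation}, 2nd ed. Springer, 1999.
\bibitem{Gri10} G. Grimmett. \emph{Probability on Graphs}. Cambridge University Press, 2010.
\bibitem{HL} C. Huang and Q. Liu. Branching random walk with a random environment in time. arXiv:1407.7623.
\bibitem{Kes63} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4 (1963).
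\bibitem{Kes73} H. Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973).
\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.} 30 (1975).
\bibitem{KSV} H. Kesten, V. Sidoravicius and M. E. Vares. Oriented percolation in a random environment. \emph{Electron. J. Probab.} 27 (2022). arXiv:1207.3168.
\bibitem{Kri} X. Kriechbaum. Tightness for branching random walk in time-inhomogeneous random environment. arXiv:2205.11643.
\bibitem{Kuc} T. Kuczek. The central limit theorem for the right edge of supercritical oriented percolation. \emph{Ann. Probab.} 17 (1989).
\bibitem{LV} L. Leproult and M. E. Vares. Critical oriented percolation enhanced along random supercritical horizontal lines. arXiv:2610.18312.
\bibitem{MM} B. Mallein and P. Mi\l{}o\'s. Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment. \emph{Stochastic Process. Appl.} 129 (2019). arXiv:1507.08835.
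\bibitem{VBLM} F. V\'azquez, J. A. Bonachela, C. L\'opez and M. A. Mu\~noz. Temporal Griffiths phases. \emph{Phys. Rev. Lett.} 106 (2011).
\bibitem{VJ} D. Vere-Jones. Ergodic properties of nonnegative matrices I. \emph{Pacific J. Math.} 22 (1967).
\bibitem{VH} T. Vojta and J. A. Hoyos. Infinite-noise criticality: nonequilibrium phase transitions in fluctuating environments. \emph{EPL} 112 (2015).
\end{thebibliography}

\end{document}
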